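# A short proof of relaxed EDP-convergence for the wiggly-energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dondl, Frenzel and Mielke computed the Γ-limit of the dissipation functional of a scalar gradient system with a wiggly energy. They deduced that the system converges to an effective gradient system in the relaxed EDP sense. We give a short, self-contained proof under weaker hypotheses on the dissipation potential. One lemma on the equation $v\dot z=b(z)$ solves the cell problem and identifies the effective dissipation potential. Both Γ-inequalities then follow by differentiating a monotone function of time. No homogenization theorem is used.

## 1. The theorem

Fix $T>0$, $1<p<\infty$ and $q=p/(p-1)$. We write $W^{1,p}$ and $L^q$ for the spaces on $(0,T)$, and $C(\mathbb T)$ for the continuous 1-periodic functions. We assume the following.

**(E)** The energies are
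$$E_\varepsilon(t,x)=E_0(t,x)+\varepsilon\kappa(x,x/\varepsilon),\qquad E_0(t,x)=\Phi(x)-\ell(t)x,\qquad 0<\varepsilon\le1 .$$
Here $\Phi,\ell,\kappa$ are $C^1$, and $\kappa(x,y)$ is 1-periodic in $y$.

**(R)** The dissipation potential $R:\mathbb R^2\to[0,\infty)$ is continuous. Each $R(x,\cdot)$ is differentiable and strictly convex, with $R(x,0)=0$. For some $c_1,c_2>0$,
$$c_1(|v|^p-1)\le R(x,v)\le c_2(1+|v|^p).$$

The gradient flow, for absolutely continuous $u$, is
$$\partial_vR(u,\dot u)=-\partial_xE_\varepsilon(t,u)\quad\text{a.e. in }(0,T). \tag{1}$$

Let $R^*(x,\cdot)$ be the Legendre transform of $R(x,\cdot)$. Put $f=\partial_y\kappa$, which has mean zero in $y$, and define
$$L(x,y,v,\xi)=R(x,v)+R^*(x,\xi-f(x,y)),\qquad J_\varepsilon(u,\xi)=\int_0^TL(u,u/\varepsilon,\dot u,\xi)\,dt .$$
With $W_v=\{z\in W^{1,p}(0,1):z(1)-z(0)=\operatorname{sign}v\}$ and $\operatorname{sign}0=0$, define
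$$M(x,v,\xi)=\inf_{z\in W_v}\int_0^1L(x,z,|v|\dot z,\xi)\,ds,\qquad J_0(u,\xi)=\int_0^TM(u,\dot u,\xi)\,dt. \tag{2}$$

**Theorem.** *Assume (E) and (R), and let $\varepsilon\to0$.*

**(a)** *If $u_\varepsilon\rightharpoonup u$ in $W^{1,p}$ and $\xi_\varepsilon\to\xi$ in $L^q$, then $\liminf J_\varepsilon(u_\varepsilon,\xi_\varepsilon)\ge J_0(u,\xi)$.*

**(b)** *For every $(u,\xi)\in W^{1,p}\times L^q$ there are $u_\varepsilon\rightharpoonup u$ in $W^{1,p}$ such that $J_\varepsilon(u_\varepsilon,\xi_\varepsilon)\to J_0(u,\xi)$ whenever $\xi_\varepsilon\to\xi$ in $L^q$.*

**(c)** *We have $M(x,v,\xi)\ge\xi v$. For each $x$ there is a unique convex function $R_{\rm eff}(x,\cdot)\ge0$ with $R_{\rm eff}(x,0)=0$ such that*
$$M(x,v,\xi)=\xi v\iff\xi\in\partial_vR_{\rm eff}(x,v).$$

**(d)** *Let $u_\varepsilon$ be a uniformly bounded sequence of solutions of (1) with $u_\varepsilon(0)\to u^0$. Along a subsequence, $u_\varepsilon\to u$ and $E_\varepsilon(\cdot,u_\varepsilon)\to E_0(\cdot,u)$ uniformly, where $u$ is Lipschitz and*
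$$-\partial_xE_0(t,u)\in\partial_vR_{\rm eff}(u,\dot u)\ \text{ a.e.},\qquad u(0)=u^0 .$$

### Relation to the original statements

References to [DFM] are to its arXiv version of January 2018, whose two main theorems are in §2.3. Parts (a) and (b) are the first of them, the Γ-convergence of $J_\varepsilon$.

For the second, split the force as $-\partial_xE_\varepsilon(t,u)=\zeta_\varepsilon[u]-f(u,u/\varepsilon)$, where
$$\zeta_0[u]=\ell-\Phi'(u),\qquad \zeta_\varepsilon[u]=\zeta_0[u]-\varepsilon(\partial_x\kappa)(u,u/\varepsilon).$$
Weak convergence in $W^{1,p}$ implies uniform convergence. Hence (E) gives
$$E_\varepsilon\to E_0\text{ locally uniformly},\qquad u_\varepsilon\rightharpoonup u\ \Longrightarrow\ \zeta_\varepsilon[u_\varepsilon]\to\zeta_0[u]\text{ uniformly}. \tag{3}$$
Statements (a)–(d) and (3) give all the conditions defining relaxed EDP-convergence of $(\mathbb R,E_\varepsilon,R)$ to $(\mathbb R,E_0,R_{\rm eff})$, which is the second main theorem. By (a), (b) and (3), the dissipation functionals $u\mapsto J_\varepsilon(u,\zeta_\varepsilon[u])$ also Γ-converge weakly to $u\mapsto J_0(u,\zeta_0[u])$.

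In [DFM] the boundedness in (d) is asserted as an a priori estimate. It does not follow from the stated hypotheses, which allow any $\Phi\in C^1$. Section 7 shows that boundedness is necessary for the conclusion, so assuming it loses nothing. It also shows that boundedness is automatic when $\Phi(x)\ge-C(1+|x|)$.

## 2. Earlier work and what is new

The model and its limit equation go back to Abeyaratne, Chu and James [ACJ]. The theorem is due to Dondl, Frenzel and Mielke [DFM]. Mielke, Montefusco and Peletier [MMP] summarize it and rename the notion "contact EDP convergence with tilting".

Homogenization of integrands depending on $u/\varepsilon$ is treated in [E], [BD] and [B]. For integrands $|v|^2+G(y)$, a single-cell formula is [BD, Prop. 15.9], restated in [BDL, Thm. 2.1].

The only proof of the full theorem that I know is the one in [DFM]. Its Γ-convergence part uses:

1. a reduction to a dense set of forces $\xi$;
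2. the homogenization theorem [B, Thm. 3.1], which gives a formula involving arbitrarily many cells;
3. a reduction to one cell, through existence and monotonicity of minimizers, two cut-and-paste rearrangements and an induction;
4. convexity and a uniform continuity estimate for $M$, used to freeze the slow variables;
5. recovery sequences for piecewise affine functions on an intermediate scale $\sqrt\varepsilon$, followed by a density argument.

**What is new** is a proof that needs none of these five steps. We solve the single-cell problem explicitly. This yields a pointwise inequality valid along every path, so several cells never have to be compared with one. We then treat an arbitrary pair $(u,\xi)$ directly, at almost every time, so no continuity estimate for $M$ is needed.

The proof also removes two hypotheses of [DFM]: that $R\in C^1(\mathbb R^2)$, and that
$$|R(x,v)-R(x',v)|\le\omega(|x-x'|)(1+|v|^p)$$
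for a modulus of continuity $\omega$. The authors remark that the latter "should be avoidable". It fails, for example, for $R=v^2\big(1+a\sin(\sin x\cdot\log(1+v^2))\big)$, which satisfies (R) with $p=2$ for small $a>0$.

The ingredients have classical sources, although no result from these sources is assumed.

- The functions $P_\lambda$ below are the one-dimensional solutions of the Hamilton–Jacobi cell problem of Lions, Papanicolaou and Varadhan [LPV]. Formula (9) is dual to the inf-max formula for the effective Hamiltonian [CIPP]. The same parameter appears, up to a shift and a sign, as a Lagrange multiplier in the study of convexity in [DFM, §4.4].
- Differentiating the accumulated cost is a one-dimensional form of the blow-up method [FM, BFM].
- The use of equality in the Fenchel–Young inequality in (c) follows [DFM]. The limit passage in (d) is the standard one of [SS, DFM].

## 3. Elementary tools

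By (R), $\partial_vR(x,\cdot)$ is an increasing homeomorphism of $\mathbb R$ fixing $0$. Its inverse $V(x,\cdot)$ is the derivative of $R^*(x,\cdot)$. Thus $R^*(x,0)=0$, and $R^*(x,\cdot)$ maps each of $[0,\infty)$ and $(-\infty,0]$ homeomorphically onto $[0,\infty)$. The function $R^*$ is jointly continuous, because for bounded $\eta$ the supremum defining $R^*(x,\eta)$ can be taken over a fixed compact interval.

The Fenchel–Young inequality reads
$$R(x,w)+R^*(x,\eta)\ge\eta w,\quad\text{with equality if and only if }w=V(x,\eta). \tag{4}$$
The equality case gives $c_1(|V|^p-1)\le\eta V$, and therefore
$$|V(x,\eta)|\le C(1+|\eta|)^{q-1}. \tag{5}$$
Consequently, for $x$ in a bounded set,
$$\begin{aligned}0\le L(x,y,v,\xi)&\le C(1+|v|^p+|\xi|^q),\\ |L(x,y,v,\xi)-L(x,y,v,\eta)|&\le C(1+|\xi|+|\eta|)^{q-1}|\xi-\eta|.\end{aligned} \tag{6}$$
The first line also holds for $M$, as one sees by taking $z$ affine in (2).

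We also use Lebesgue's theorem: a nondecreasing function $A:[0,T]\to\mathbb R$ is differentiable a.e., and
$$A(T)-A(0)\ge\int_0^TA'\,dt. \tag{7}$$

## 4. The cell problem and the proof of (c)

Say that $b\in C(\mathbb T)$ *realizes* the velocity $v$ if the equation $|v|\dot z=b(z)$ has a solution $z\in W_v$.

For $v\ne0$ such a solution is $C^1$. The velocity $0$ is realized exactly when $b$ has a zero, and then $z$ can be taken constant. Replacing $z$ by $-z$ shows that $b$ realizes $v$ exactly when its *reflection* $y\mapsto-b(-y)$ realizes $-v$.

For $b\ge0$ let $H(b)=\big(\int_0^1dy/b(y)\big)^{-1}$ be the harmonic mean, which is $0$ if the integral is infinite.

**Lemma 1.** *(i) A function $b\in C(\mathbb T)$ realizes $v>0$ if and only if either $\min b>0$ and $v=H(b)$, or $\min b=0$ and $v\le H(b)$.*

*(ii) Let $b_\lambda(y)$ be continuous on $[0,\infty)\times\mathbb T$ and strictly increasing in $\lambda$. Suppose that $\min b_0=0$ and that $\min b_\lambda\to\infty$ as $\lambda\to\infty$. Then each $v>0$ is realized by $b_\lambda$ for exactly one $\lambda=\lambda(v)$. The function $\lambda(v)$ is continuous and nondecreasing, with $\lambda(0+)=0$.*

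*Proof.* (i) Let $z$ be a solution. When $z$ first reaches a level in $(z(0),z(0)+1]$, its derivative is nonnegative. Hence $b\ge0$. For $\delta>0$, the substitution $y=z(s)$ gives
$$v\int_0^1\frac{dy}{b(y)+\delta}=\int_0^1\frac{b(z)}{b(z)+\delta}\,ds\le1 .$$
Letting $\delta\downarrow0$ yields $v\le H(b)$, with equality if $\min b>0$.

Conversely, suppose one of the two alternatives holds, and let $y_0$ be a minimum point of $b$. The map $S(y)=v\int_{y_0}^yd\sigma/b(\sigma)$ is an increasing homeomorphism from $[y_0,y_0+1]$ onto $[0,v/H(b)]$. Since $b$ is continuous, $S'=v/b\in(0,\infty]$ everywhere, so $z=S^{-1}$ solves $v\dot z=b(z)$. If $v=H(b)$, we are done. Otherwise $b(y_0)=0$, and we let $z$ rest at $y_0+1$ until time $1$.

(ii) The function $k(\lambda)=H(b_\lambda)$ is strictly increasing and unbounded. It is continuous; at $\lambda=0$ this follows from monotone convergence. By (i), $\lambda(v)=0$ for $v\le k(0)$, and $\lambda(v)=k^{-1}(v)$ for $v>k(0)$. ∎

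For $P\in C(\mathbb T)$ put
$$\bar P=\int_0^1P\,dy,\qquad h_P(x,\xi)=\min_y\big[R^*(x,\xi-f(x,y))-R^*(x,P(y))\big].$$
The function $h_P(x,\xi)$ is continuous in $(P,x,\xi)$, and it is bounded below for fixed $P$. By (4),
$$L(x,y,w,\xi)\ge P(y)\,w+h_P(x,\xi)\qquad\text{for all }x,y,w,\xi. \tag{8}$$

**Lemma 2.** *The infimum in (2) is attained by a Lipschitz function, which can be taken constant if $v=0$. Moreover,*
$$M(x,v,\xi)=\max_{P\in C(\mathbb T)}\big(\bar Pv+h_P(x,\xi)\big). \tag{9}$$

*Proof.* Fix $x$ and $\xi$, suppress $x$, and put $G(y)=R^*(\xi-f(y))$. Every $z\in W_v$ satisfies $\int_0^1P(z)|v|\dot z\,ds=\bar Pv$. Hence (8) gives
$$\int_0^1L(z,|v|\dot z,\xi)\,ds\ge\bar Pv+h_P(\xi)\qquad\text{for all }z\in W_v,\ P\in C(\mathbb T).$$
By (4), equality holds if $G-R^*(P)$ is constant and $|v|\dot z=V(P(z))$. So it suffices to find $P$ such that $G-R^*(P)$ is constant and $V(P)$ realizes $v$.

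For $\lambda\ge0$ define $P_\lambda\ge0$ by
$$R^*(P_\lambda(y))=G(y)-\min G+\lambda .$$
If $v>0$, apply Lemma 1(ii) to $b_\lambda=V(P_\lambda)$. If $v=0$, take $P_0$, which has a zero. If $v<0$, take the root $P_\lambda\le0$ instead, and apply Lemma 1(ii) to the reflections of $V(P_\lambda)$. ∎

By (9), $M$ is lower semicontinuous. So $J_0$ is well defined, and it is finite by (6).

**Proof of (c).** Fix and suppress $x$. Put $f_-=\min f\le0$ and $f_+=\max f\ge0$. Since $f$ has mean zero, every $z\in W_v$ satisfies
$$\int_0^1L(z,|v|\dot z,\xi)\,ds-\xi v=\int_0^1\Big[R(|v|\dot z)+R^*(\xi-f(z))-(\xi-f(z))\,|v|\dot z\Big]ds .$$
By (4), $M(v,\xi)\ge\xi v$. Since the infimum in (2) is attained, equality holds exactly when $V(\xi-f)$ realizes $v$.

For $v=0$ this means $\xi\in[f_-,f_+]$. For $v>0$, Lemma 1(i) forces $\xi\ge f_+$. Lemma 1(ii), with $b_\lambda=V(f_++\lambda-f)$, then shows that equality holds for exactly one force, $\Xi(v)=f_++\lambda(v)$. For $v<0$, the reflections of $V(f_--\lambda-f)$ likewise give exactly one force, $\Xi(v)=f_--\tilde\lambda(|v|)$, where $\tilde\lambda$ has the same properties as $\lambda$.

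Thus $\Xi$ is continuous and nondecreasing on $\mathbb R\setminus\{0\}$, with $\Xi(0\pm)=f_\pm$. The function
$$R_{\rm eff}(v)=\int_0^v\Xi(w)\,dw$$
is therefore convex and nonnegative. Its subdifferential is $\{\Xi(v)\}$ at $v\neq0$ and $[f_-,f_+]$ at $0$, as required. It is unique because a convex function on $\mathbb R$ is determined by its subdifferential and its value at $0$. ∎

For $\xi\notin[f_-,f_+]$, Lemma 1(i) also gives the explicit kinetic relation of [DFM], namely $v=\big(\int_0^1dy/V(\xi-f(y))\big)^{-1}$.

## 5. Γ-convergence

Write $J_\varepsilon^{s,t}$ for the integral defining $J_\varepsilon$, taken over $[s,t]$.

**Proof of (a).** We may assume that the liminf is finite. Pass to a subsequence along which it is a limit and $\xi_\varepsilon\to\xi$ a.e. The function
$$A(t)=\liminf_{\varepsilon\to0}J_\varepsilon^{0,t}(u_\varepsilon,\xi_\varepsilon)$$
is finite and nondecreasing, with $A(0)=0$.

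Fix $P\in C(\mathbb T)$ and $s<t$. By periodicity,
$$\int_s^tP(u_\varepsilon/\varepsilon)\,\dot u_\varepsilon\,d\tau=\int_{u_\varepsilon(s)}^{u_\varepsilon(t)}P(x/\varepsilon)\,dx\longrightarrow\bar P\,\big(u(t)-u(s)\big).$$
So (8) and Fatou's lemma give
$$A(t)-A(s)\ge\liminf_{\varepsilon\to0}J_\varepsilon^{s,t}(u_\varepsilon,\xi_\varepsilon)\ge\int_s^t\big(\bar P\dot u+h_P(u,\xi)\big)\,d\tau .$$
Hence $A'\ge\bar P\dot u+h_P(u,\xi)$ a.e. Take the supremum over a countable dense subset of $C(\mathbb T)$. By (9), $A'\ge M(u,\dot u,\xi)$ a.e., and (7) gives $A(T)\ge J_0(u,\xi)$. ∎

**Proof of (b).** Fix $(u,\xi)$ and $\delta>0$. Call $w\in W^{1,p}(s,t)$ *admissible* if $w=u$ at $s$ and $t$, and $|w-u|\le\delta$ on $[s,t]$. Put
$$\beta(s,t)=\limsup_{\varepsilon\to0}\ \inf\{J_\varepsilon^{s,t}(w,\xi):w\text{ admissible}\}.$$

*Step 1: short intervals.* We claim that for a.e. $s\in(0,T)$,
$$\beta(s,s+r)\le r\,M(u(s),\dot u(s),\xi(s))+o(r)\qquad\text{as }r\downarrow0. \tag{10}$$
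For a.e. $s$, the function $u$ is differentiable at $s$ and $\int_s^{s+r}|\xi-\xi(s)|^q\,dt=o(r)$. Fix such an $s$. Write $(x,v,\eta)=(u(s),\dot u(s),\xi(s))$ and $I=[s,s+r]$. All terms $o(r)$ below are independent of $\varepsilon$.

Let $z$ be the minimizer for $M(x,v,\eta)$ from Lemma 2, extended by $z(\sigma+1)=z(\sigma)+\operatorname{sign}v$. Set
$$a_\varepsilon(t)=\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon z\big(|v|(t-s)/\varepsilon\big)=x+v(t-s)+O(\varepsilon).$$
The function $L(x,a_\varepsilon/\varepsilon,\dot a_\varepsilon,\eta)$ is bounded uniformly in $\varepsilon$. It has period $\varepsilon/|v|$, or is constant if $v=0$, and its mean is $M(x,v,\eta)$. Its integral over $I$ therefore tends to $rM(x,v,\eta)$.

The total mismatch at the ends of $I$ satisfies
$$d_\varepsilon:=|a_\varepsilon(s)-u(s)|+|a_\varepsilon(s+r)-u(s+r)|\ \xrightarrow[\varepsilon\to0]{}\ |u(s+r)-x-vr|=o(r).$$
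Take $r$ small, and then $\varepsilon$ small, so that $d_\varepsilon<r$. At each end of $I$, add to $a_\varepsilon$ a ramp of slope $\pm1$ that cancels the mismatch there and runs to zero inside $I$.

The resulting function $w_\varepsilon$ equals $u$ at both ends, and equals $a_\varepsilon$ outside two intervals of total length $d_\varepsilon$. Its Lipschitz constant is at most $\Lambda=1+|v|\operatorname{Lip}z$. In particular $|w_\varepsilon-x|\le\Lambda r$ on $I$, so $w_\varepsilon$ is admissible if $r$ is small.

In $J_\varepsilon^{s,s+r}(w_\varepsilon,\xi)$, replacing $\xi(t)$ by $\eta$ costs $o(r)$, by (6), Hölder's inequality and the choice of $s$. Replacing the first argument $w_\varepsilon$ of $L$ by $x$ then costs $o(r)$, because $L$ is periodic in $y$ and uniformly continuous on compact sets. Therefore
$$J_\varepsilon^{s,s+r}(w_\varepsilon,\xi)\le\int_IL(x,w_\varepsilon/\varepsilon,\dot w_\varepsilon,\eta)\,dt+o(r)\le\int_IL(x,a_\varepsilon/\varepsilon,\dot a_\varepsilon,\eta)\,dt+Cd_\varepsilon+o(r),$$
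with $C$ independent of $r$ and $\varepsilon$. Letting $\varepsilon\to0$ proves (10).

*Step 2: integration.* Put $B(t)=\beta(0,t)$, with $B(0)=0$. Admissible functions can be concatenated, and $u$ itself is admissible. So, with $g=C(1+|\dot u|^p+|\xi|^q)\in L^1$ from (6),
$$B(t)-B(s)\le\beta(s,t)\le\int_s^tg\,d\tau\qquad(s<t).$$
Thus $t\mapsto\int_0^tg\,d\tau-B(t)$ is nondecreasing. Applying (7) to this function, and then (10), gives
$$B(T)\le\int_0^TB'\,dt\le J_0(u,\xi).$$

This holds for every $\delta>0$. Letting $\delta=\delta(\varepsilon)$ tend to zero slowly enough, we obtain $u_\varepsilon\to u$ uniformly with $\limsup J_\varepsilon(u_\varepsilon,\xi)\le J_0(u,\xi)$. The lower bound in (R) bounds $\dot u_\varepsilon$ in $L^p$, so $u_\varepsilon\rightharpoonup u$ in $W^{1,p}$.

If $\xi_\varepsilon\to\xi$ in $L^q$, then $J_\varepsilon(u_\varepsilon,\xi_\varepsilon)-J_\varepsilon(u_\varepsilon,\xi)\to0$ by (6) and Hölder's inequality. Together with (a), this proves (b). ∎

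## 6. Convergence of solutions

**Proof of (d).** Equation (1) says that
$$\dot u_\varepsilon=V\big(u_\varepsilon,\ \zeta_\varepsilon[u_\varepsilon]-f(u_\varepsilon,u_\varepsilon/\varepsilon)\big). \tag{11}$$
By (5), the $u_\varepsilon$ are uniformly Lipschitz. A subsequence therefore converges uniformly, and weakly in $W^{1,p}$, to a Lipschitz function $u$ with $u(0)=u^0$. The energies converge by (3).

By (11), the equality case of (4) and the chain rule, for every $S\le T$,
$$J_\varepsilon^{0,S}(u_\varepsilon,\zeta_\varepsilon[u_\varepsilon])=\int_0^S\zeta_0[u_\varepsilon]\,\dot u_\varepsilon\,dt-\varepsilon\Big[\kappa(u_\varepsilon,u_\varepsilon/\varepsilon)\Big]_0^S. \tag{12}$$
Take $S=T$ and put $\xi=\zeta_0[u]=-\partial_xE_0(\cdot,u)$. The right side of (12) tends to $\int_0^T\xi\dot u\,dt$. By (3) and (a),
$$\int_0^T\big(M(u,\dot u,\xi)-\xi\dot u\big)\,dt\le0 .$$
By (c) the integrand is nonnegative. Hence it vanishes a.e., which means $\xi\in\partial_vR_{\rm eff}(u,\dot u)$ a.e. ∎

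This completes the proof of the Theorem.

## 7. The boundedness hypothesis in (d)

**It cannot be omitted.** Take $R=v^2/2$, $\Phi=-x^3/3$, $\kappa=\ell=0$ and $T=1$. These data satisfy all the assumptions of [DFM, §2.3]. The solutions $u_\varepsilon(t)=1/(1+\varepsilon-t)$ have $u_\varepsilon(0)\to1$ but $u_\varepsilon(1)\to\infty$. So no subsequence converges pointwise on $[0,T]$.

**It follows from the conclusion.** Suppose that solutions $u_\varepsilon$ converge pointwise on $[0,T]$ to a continuous function $u$, and choose $K>\max|u|$. By (11) and (5), $|\dot u_\varepsilon|\le\Lambda$ as long as $|u_\varepsilon|\le K+1$, with $\Lambda>0$ independent of $\varepsilon$. Take a partition of $[0,T]$ with mesh less than $1/\Lambda$. For small $\varepsilon$ we have $|u_\varepsilon|<K$ at its nodes, and hence $|u_\varepsilon|<K+1$ everywhere. So (d) covers every case in which the convergence asserted in [DFM] holds.

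**It is automatic for small $\varepsilon$ if $\Phi(x)\ge-C(1+|x|)$.** Let $K>\sup_\varepsilon|u_\varepsilon(0)|$, and suppose that $|u_\varepsilon|$ first reaches $K$ at a time $S\le T$. For $\varepsilon<\varepsilon_0(K)$, the last term of (12) is at most $1$ in absolute value. The integral on the right of (12) equals
$$\int_0^S\ell\,\dot u_\varepsilon\,dt+\Phi(u_\varepsilon(0))-\Phi(u_\varepsilon(S)).$$
The lower bounds on $R$ and $\Phi$ therefore give
$$c_1\int_0^S|\dot u_\varepsilon|^p\,dt\le C'\Big(1+\int_0^S|\dot u_\varepsilon|\,dt\Big),$$
with $C'$ independent of $K$ and $\varepsilon$. Since $p>1$, this bounds $\int_0^S|\dot u_\varepsilon|\,dt$ independently of $K$. But this integral is at least $K-|u_\varepsilon(0)|$, a contradiction for large $K$. Hence $\|u_\varepsilon\|_\infty<K$ for one large $K$ and all $\varepsilon<\varepsilon_0(K)$.
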